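\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\jxi}{\langle \xi\rangle}
\newcommand{\te}{\tilde e}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the Kato smoothing effect for Schr\"odinger equations with superquadratic potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the smoothing estimates of Robbiano and Zuily \cite{RZ1} for non-trapping metrics and superquadratic potentials. The multiplier is obtained by averaging over a family of escape functions, so that its derivative along the flow is a single positive term.
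\end{abstract}

\section{Introduction}

This note simplifies the proof of a theorem of Robbiano and Zuily \cite{RZ1}. Their starting point was the estimate
\[
\int_0^T\|\phi\,(1-\Delta)^{\frac1{2m}}\ee^{-it(-\Delta+V)}u_0\|_{L^2}^2\,dt\le C\|u_0\|_{L^2}^2,\qquad \phi\in C_0^\infty(\R^n),
\]
obtained by Yajima and Zhang \cite{YZ1,YZ2} when $V$ is a symbol of order $m>2$, comparable to $|x|^m$ at infinity. In \cite{RZ1} the metric is variable, the potentials depend on time and have no sign, and the cut-off $\phi$ becomes a weight.

Estimates of this type originate in Kato's work on the KdV equation \cite{K} and, for the free Schr\"odinger equation, in \cite{CS,S,V}. Non-trapping metrics, with $m=2$, were treated by Doi \cite{D1,D2}, whose multiplier is the one used in \cite{RZ1,RZ2}. For the flat metric there are other approaches, by D'Ancona and Fanelli \cite{DF} under different hypotheses on the potentials, and by Prouff \cite{P} for confining potentials of at most quadratic growth. We know of no earlier proof of Theorem \ref{t1} in full generality other than that of \cite{RZ1}.

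We keep the setting of that paper. Put $\jx=(1+|x|^2)^{1/2}$ and $D=-i\partial$. For a weight $M$, let $S(M)$ be the class of smooth functions on $\R^{2n}$ such that
\[
|\partial_x^\beta\partial_\xi^\alpha q(x,\xi)|\le C_{\alpha\beta}M(x,\xi)\jx^{-|\beta|}\jxi^{-|\alpha|},
\]
and let $S_T(M)=L^\infty([0,T],S(M))$. Fix $T>0$ and $m\ge2$. The operator and its principal symbol are
\[
P=\sum_{j,k=1}^n(D_j-a_j(t,x))g^{jk}(x)(D_k-a_k(t,x))+V(t,x),\quad p=\sum_{j,k=1}^ng^{jk}(x)\xi_j\xi_k .
\]

\noindent\emph{Structure assumptions.} The functions $g^{jk}=g^{kj}$, $a_j$, $V$ are real, and
\begin{gather}
g^{jk}\in S(1),\qquad \nabla g^{jk}(x)=o(|x|^{-1})\ \text{ as }|x|\to\infty,\label{h1}\\
p(x,\xi)\ge\delta|\xi|^2\ \text{ for some }\delta>0,\label{h2}\\
a_j\in S_T(\jx^{\frac m2}),\qquad V\in S_T(\jx^m).\label{h3}
\end{gather}

\noindent\emph{Geometrical assumption.} The flow $\Phi_t$ of $H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi$ is non-trapping on $S^*=\{p=1\}$: for each compact $K\subset S^*$ there is $t_K>0$ with
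\begin{equation}\label{h4}
\Phi_t(K)\cap K=\emptyset\quad\text{for }t\ge t_K .
\end{equation}

We write $q^w$ for the Weyl quantization of $q$ and $\|\cdot\|$ for the norm of $L^2(\R^n)$. We set $e_s=(1+|\xi|^2+|x|^m)^{s/2}$ and $E_s=e_s^w$. The main theorem of \cite{RZ1} reads as follows.

\begin{thm}\label{t1}
Assume \eqref{h1}--\eqref{h4} and let $\nu>0$. There is $C>0$ such that every $u\in C^1([0,T],\cS(\R^n))$ satisfies, with $f=(D_t+P)u$,
\[
\sup_{[0,T]}\|u\|^2+\int_0^T\|\jx^{-\frac{1+\nu}2}E_{\frac1m}u\|^2dt\le C\Big(\|u(0)\|^2+\int_0^T\|\jx^{\frac{1+\nu}2}E_{-\frac1m}f\|^2dt\Big).
\]
\end{thm}

A few more lines give the second theorem of \cite{RZ1}, which concerns the tangential symbols $\ell_{jk}=(x_j\xi_k-x_k\xi_j)\jx^{-1}\jxi^{-1}$.

\begin{thm}\label{t2}
Assume in addition that $g^{jk}-\delta_{jk}\in S(\jx^{-\sigma_0})$ for some $\sigma_0>0$. Then, with $\nu$, $u$, $f$ as above,
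\[
\sum_{j,k=1}^n\int_0^T\|\jx^{-\frac12}E_{\frac1m}\ell_{jk}^wu\|^2dt\le C\Big(\|u(0)\|^2+\int_0^T\|\jx^{\frac{1+\nu}2}E_{-\frac1m}f\|^2dt\Big).
\]
\end{thm}

The heart of the matter is to find a symbol of order zero which increases along $\Phi_t$ at the rate $\jx^{-1-\nu}$. If $a$ is an escape function and $G$ is a suitable bounded increasing function, then $G(a)$ increases at this rate. But it is not a symbol, because near $a=0$ each $\xi$-derivative costs a factor $\jx$. Doi's remedy is to cut phase space into incoming, outgoing and intermediate regions and to glue different formulas together. In \cite{RZ1} the derivative of the resulting multiplier has six terms, which are balanced by adjusting two constants.

We observe instead that $a+s\jx$ is an escape function for all small $s$, and we average $G(a+s\jx)$ over $s$. Averaging preserves the lower bound. It also mollifies $G$ at the scale $\jx$, which gives the symbol estimates. The three regions and the competing terms disappear.

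\begin{rema}
1) The averaging (Lemma \ref{avg}) is the new step; we have not met it elsewhere. Lemma \ref{esc} is Doi's construction. It is quoted in \cite{RZ1} and proved here. The positive commutator scheme of Lemma \ref{en}, with the factor that adapts the multiplier to the exponent $m$, comes from \cite{D2,RZ1}.

2) In \cite{RZ1}, $P$ is also assumed essentially self-adjoint. We only use its symmetry on $\cS$.

3) Section 2 proves the estimates with $f$ measured in the dual of the smoothing norm; see \eqref{main}. That $\|\jx^{\frac{1+\nu}2}E_{-1/m}f\|$ controls this dual norm is taken for granted in \cite{RZ1}. This fact has nothing to do with $P$. It does need an argument, since it implies that $E_{-1/m}$ is injective, and since $|x|^m$ need not be smooth at $0$. We supply one in the Appendix.
\end{rema}

\section{Proofs of the results}

Let $\Psi(M)=\{q^w:q\in S(M)\}$ and $h=\jx^{-1}\jxi^{-1}$. We use the following standard facts \cite[Sections 18.5, 18.6]{H}, which hold uniformly on bounded sets of symbols. If $q_j\in S(M_j)$, then
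\[
q_1^wq_2^w-(q_1q_2)^w\in\Psi(hM_1M_2),\qquad i[q_1^w,q_2^w]-(H_{q_1}q_2)^w\in\Psi(h^2M_1M_2).
\]
The operators of $\Psi(1)$ are bounded on $L^2$. If $0\le q\in S(\jxi)$, then $q^w\ge-C$ (the sharp G\aa rding inequality).

Fix $\chi\in C^\infty(\R,[0,1])$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. We work with a smooth version of $e_{1/m}$ and its weighted form,
\[
\te=\big(1+|\xi|^2+(1-\chi(|x|))|x|^m\big)^{\frac1{2m}},\qquad b=\jx^{-\frac{1+\nu}2}\te .
\]
Since $\te^2$ is comparable to $\jxi^{2/m}+\jx$, the weight $\te$ is admissible for the calculus. We have $\te^{\pm1}\in S(\te^{\pm1})$ and $b\in S(\jxi^{1/2})$. The smoothing norm and its dual are
\[
\|v\|_X^2=\|v\|^2+\|b^wv\|^2,\qquad \|f\|_{X'}=\sup\{|(f,v)|:v\in\cS,\ \|v\|_X\le1\}.
\]
Finally, $\Sigma^k$ denotes the set of real smooth functions on $\{\xi\ne0\}$ which are positively homogeneous of degree $0$ in $\xi$ and satisfy the estimates of $S(\jx^k)$ for $|\xi|\ge1$.

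\begin{lem}\label{esc}
There is $a\in\Sigma^1$ such that $H_pa\ge\sqrt p$.
\end{lem}

\begin{proof}
We define $a$ on $S^*$ and extend it by homogeneity. On $S^*$ we have $H_p(x\cdot\xi)=2-x\cdot\partial_xp$, which tends to $2$ at infinity by \eqref{h1}. Hence $H_p(x\cdot\xi)+\zeta\ge\frac32$ for some $0\le\zeta\in C_0^\infty(S^*)$. Let $z=\int_0^\infty\zeta\circ\Phi_t\,dt$. By \eqref{h4}, the integrand vanishes for large $t$, locally uniformly on $S^*$, and no trajectory spends a time longer than $t_{\supp\zeta}$ in $\supp\zeta$. So $z$ is smooth and bounded, and $H_pz=-\zeta$. For large $R$, the function $a=x\cdot\xi-\chi(|x|/R)z$ therefore satisfies $H_pa\ge\frac32-C/R\ge1$. Its extension equals $x\cdot\xi/\sqrt p$ for $|x|\ge R$, so it lies in $\Sigma^1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t1}.} We first make the escape function bounded.

\begin{lem}\label{avg}
For each $\nu>0$ there are $F_\nu\in\Sigma^0$ and $c>0$ such that
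\[
H_pF_\nu\ge c\,\jx^{-1-\nu}\sqrt p .
\]
\end{lem}

\begin{proof}
Since $|H_p\jx|\le C\sqrt p$, there is $\varepsilon>0$ such that $H_p(a+s\jx)\ge\frac12\sqrt p$ for $|s|\le\varepsilon$. Take $0\le\varphi\in C_0^\infty(-\varepsilon,\varepsilon)$ with integral $1$, and set
\begin{equation}\label{F}
F_\nu=\int G(a+s\jx)\,\varphi(s)\,ds,\qquad G(y)=\int_0^y\langle r\rangle^{-1-\nu}dr .
\end{equation}
As $|a+s\jx|\le C\jx$, we get
\[
H_pF_\nu=\int\big\langle a+s\jx\big\rangle^{-1-\nu}H_p(a+s\jx)\,\varphi(s)\,ds\ge c\,\jx^{-1-\nu}\sqrt p .
\]
For the symbol estimates, change variables:
\[
F_\nu=\int G(y)\ \frac1{\jx}\,\varphi\Big(\frac{y-a}{\jx}\Big)\,dy .
\]
The factor multiplying $G(y)$ is supported where $|y|\le C\jx$, and so it lies in $\Sigma^{-1}$ uniformly in $y$. It is integrated against the bounded function $G$ over an interval of length $O(\jx)$. Hence $F_\nu\in\Sigma^0$.
\end{proof}

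The next lemma turns any such function into an estimate. It serves for both theorems. We write $I=\int_0^T\|f\|_{X'}\|u\|_X\,dt$.

\begin{lem}\label{en}
Let $F\in\Sigma^0$ and let $\omega\in S(\jx^{-1/2})$ be real. If $H_pF\ge c\,\omega^2\sqrt p$ for some $c>0$, then
\[
\sup_{[0,T]}\|u\|^2+\int_0^T\|(\omega\te)^wu\|^2dt\le C\big(\|u(0)\|^2+I\big).
\]
\end{lem}

\begin{proof}
Set $\lambda=F\,p^{\frac1m-\frac12}\chi(\jx^m/p)$. On its support $\jx^{m/2}\le C|\xi|$. Thus $\lambda\in S(\jxi^{\frac2m-1})\subset S(1)$, and $\lambda$ also belongs to $S(\jx^{1-\frac m2})$ and to $S(\jx^{1-m}\jxi)$. By \eqref{h1} and \eqref{h3}, the symbol of $P-p^w$ lies in $S_T(\jx^{\frac m2}\jxi)+S_T(\jx^m)$. The calculus then shows that $i[P,\lambda^w]-(H_p\lambda)^w$ is bounded on $L^2$, uniformly in $t$.

Both $H_p\lambda$ and $(\omega\te)^2$ belong to $S(\jx^{-1}\te^2)\subset S(\jxi)$. In particular they are bounded where $p\le2\jx^m$. Where $p>2\jx^m$ the cut-off equals $1$, and
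\[
H_p\lambda=p^{\frac1m-\frac12}H_pF\ge c\,\omega^2p^{\frac1m}\ge c'(\omega\te)^2 .
\]
So $H_p\lambda\ge c'(\omega\te)^2-C$ everywhere. Since $((\omega\te)^2)^w-((\omega\te)^w)^2\in\Psi(1)$, the sharp G\aa rding inequality gives
\begin{equation}\label{comm}
(i[P,\lambda^w]u,u)\ge c'\|(\omega\te)^wu\|^2-C\|u\|^2 .
\end{equation}

Let $Q$ be $1$ or $\lambda^w$. Then $[b^w,Q]\in\Psi(1)$, so $\|Qu\|_X\le C\|u\|_X$. From $\partial_tu=i(f-Pu)$ we obtain, for almost every $t$,
\[
\Big|\frac d{dt}(Qu,u)-(i[P,Q]u,u)\Big|=2\,|\im(f,Qu)|\le C\|f\|_{X'}\|u\|_X .
\]
We integrate in time. The choice $Q=1$ gives $\sup\|u\|^2\le\|u(0)\|^2+CI$. The choice $Q=\lambda^w$, with \eqref{comm}, gives $\int_0^T\|(\omega\te)^wu\|^2dt\le C(\sup\|u\|^2+I)$.
\end{proof}

\noindent\textbf{End of the proof of Theorem \ref{t1}.} Apply Lemma \ref{en} to $F=F_\nu$ and $\omega=\jx^{-\frac{1+\nu}2}$, for which $\omega\te=b$. Using $I\le\int_0^T(\eta\|u\|_X^2+\eta^{-1}\|f\|_{X'}^2)\,dt$ with $\eta$ small, we find
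\begin{equation}\label{main}
\sup_{[0,T]}\|u\|^2+\int_0^T\|u\|_X^2\,dt+I\le C\Big(\|u(0)\|^2+\int_0^T\|f\|_{X'}^2\,dt\Big).
\end{equation}
It remains to return to the notation of the theorem. By Lemma \ref{norms} and the calculus, $\|\jx^{-\frac{1+\nu}2}E_{1/m}u\|\le C\|u\|_X$ and $\|f\|_{X'}\le C\|\jx^{\frac{1+\nu}2}E_{-1/m}f\|$.\qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} Let $\omega=\jx^{-1/2}\ell_{jk}$, and consider the Morawetz symbol $q=x\cdot\xi/(\jx|\xi|)\in\Sigma^0$. By Lagrange's identity,
\[
H_{|\xi|^2}\,q=2\,\frac{\jx^2|\xi|^2-(x\cdot\xi)^2}{\jx^3|\xi|}\ge2\omega^2|\xi|,
\]
while $|H_{p-|\xi|^2}\,q|\le C\jx^{-1-\sigma_0}|\xi|$. Hence Lemma \ref{en} applies to $F=q+C_0F_{\sigma_0}$ if $C_0$ is large, and its right side is bounded by \eqref{main}. We conclude with Lemma \ref{norms}, which also shows that $\jx^{-1/2}E_{1/m}\ell_{jk}^w-(\omega\te)^w$ is bounded on $L^2$.\qed

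\appendix
\section{Appendix: the operators $E_{\pm1/m}$}

\begin{lem}\label{norms}
{\rm(i)} $E_{1/m}-\te^w$ is bounded on $L^2$.

{\rm(ii)} Let $A=\jx^{\frac{1+\nu}2}E_{-1/m}$. Then $\|f\|_{X'}\le C\|Af\|$ for all $f\in\cS$.
\end{lem}

\begin{proof}
Suppose that $d$ vanishes for $|x|\ge1$ and that $|\partial_\xi^\alpha d|\le C_\alpha\jxi^{-\frac1m-|\alpha|}$. For every $N$, the kernel of $d^w$ is $O(|x-y|^{\frac1m-n}\langle x-y\rangle^{-N})$. It is supported in $|x+y|\le2$, where $\jx\le C\langle x-y\rangle$. By Schur's test, $\jx^Nd^w$ is bounded on $L^2$ for every $N$.

The differences $d_\pm=e_{\pm1/m}-\te^{\pm1}$ vanish for $|x|\ge1$, are $C^2$ in $x$, and satisfy $|\partial_x^\beta\partial_\xi^\alpha d_\pm|\le C_\alpha\jxi^{\pm\frac1m-2-|\alpha|}$ for $|\beta|\le2$. So the above applies to $d_+$, which proves (i). It also applies to the symbols of $D^\alpha d_-^wD^\beta$ for $|\alpha|,|\beta|\le1$. Thus $\jx^Nd_-^w$ is bounded from $H^{-1}$ to $H^1$, and $E_{-1/m}$ is bounded on $H^{-1}$.

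Now write
\begin{equation}\label{par}
f=b^wAf+Lf .
\end{equation}
The calculus gives $L+b^w\jx^{\frac{1+\nu}2}d_-^w\in\Psi(h)$. Hence $\jx L$ is bounded from $H^{-1}$ to $L^2$, and $L$ is compact on $H^{-1}$. By \eqref{par}, $\|f\|_{X'}\le\|Af\|+C\|f\|_{H^{-1}}$, so it suffices to show that $\|f\|_{H^{-1}}\le C\|Af\|$. If this fails, there are $f_k\in\cS$ with $\|f_k\|_{H^{-1}}=1$ and $\|Af_k\|\to0$. By \eqref{par}, a subsequence converges in $H^{-1}$ to some $f\ne0$ with $f=Lf\in L^2$ and $E_{-1/m}f=0$. The next lemma excludes this.
\end{proof}

\begin{lem}
If $v\in L^2$ and $v\ne0$, then $(E_{-1/m}v,v)>0$.
\end{lem}

\begin{proof}
Put $\kappa=\frac1{2m}\le\frac14$, $W=1+|x|^m$ and $\gamma_t(x)=\kappa t^{\kappa-1}\ee^{-tW(x)}$, so that $\int_0^\infty\gamma_t\,\ee^{-t|\xi|^2}dt=\Gamma(1+\kappa)\,e_{-1/m}$. Let $v_\tau=\ee^{\tau\Delta/2}v$ and
\[
J_t(\tau)=\big((\gamma_t\,\ee^{-(t-\tau)|\xi|^2})^wv_\tau,v_\tau\big),\qquad0\le\tau\le t .
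\]
We shall compare the two quantities
\[
\int_0^\infty J_t(0)\,dt=\Gamma(1+\kappa)(E_{-1/m}v,v),\qquad B=\int_0^\infty J_t(t)\,dt .
\]
Since $J_t(t)=\int\gamma_t|v_t|^2dx$, we have $0<B<\infty$.

\emph{1) A weight.} Let $\psi_\tau=\int_0^\tau\gamma_t\,dt$. It is bounded with its derivatives of order at most two. We claim that, for $0<\tau\le t$,
\begin{equation}\label{wt}
\Delta\psi_\tau\le\tfrac34\psi_\tau,\qquad|\nabla\gamma_t|\le\mu(t)\,(t/\tau)^{\frac14}\,\psi_\tau ,
\end{equation}
where $\mu(t)=\frac14\ee^{-4t/5}\max(t^{-1},t^{-1/2})$.

By an integration by parts, $Z_j=\int_0^\tau t^j\gamma_t\,dt$ satisfies $WZ_{j+1}\le(j+\kappa)Z_j$. Also $|\nabla W|^2\le m^2|x|^{m-2}W$ and $\Delta W\ge m(m-1)|x|^{m-2}$. Therefore
\[
\Delta\psi_\tau=|\nabla W|^2Z_2-(\Delta W)Z_1\le\tfrac{3m}2|x|^{m-2}Z_1\le\tfrac{3m}2WZ_1\le\tfrac34\psi_\tau .
\]
Next, Jensen's inequality gives $\psi_\tau\ge\tau^\kappa\ee^{-\tau W\kappa/(1+\kappa)}\ge\tau^\kappa\ee^{-tW/5}$, whereas $|\nabla\gamma_t|=\frac12t^\kappa|x|^{m-1}\ee^{-tW}$. The second bound in \eqref{wt} follows because, with $r=|x|^m$ and since $\ee>\frac52$,
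\[
|x|^{m-1}\ee^{-4tr/5}\le\max(r,\sqrt r)\,\ee^{-4tr/5}\le\tfrac12\max(t^{-1},t^{-1/2}).
\]

\emph{2) An energy estimate.} Let $N_0(\tau)=\int\psi_\tau|v_\tau|^2dx$ and $N_1(\tau)=\int\psi_\tau|\nabla v_\tau|^2dx$. From $\partial_\tau|v_\tau|^2=\frac12\Delta|v_\tau|^2-|\nabla v_\tau|^2$ and \eqref{wt} we get $N_0'+N_1\le J_\tau(\tau)+\frac38N_0$. As $N_0(0)=0$, Gronwall's lemma yields
\begin{equation}\label{heat}
N_0(\tau)+\int_0^\tau N_1\le B\,\ee^{3\tau/8}.
\end{equation}

\emph{3) The comparison.} Let $k_s$ be the convolution kernel of $\ee^{s\Delta}$. In the variables $z=\frac{x+y}2$ and $z'=x-y$,
\[
J_t(\tau)=\iint\gamma_t(z)\,k_{t-\tau}(z')\,v_\tau(y)\overline{v_\tau(x)}\,dx\,dy .
\]
On the product $v_\tau(y)\overline{v_\tau(x)}$, the operator $\partial_\tau$ acts as $\frac12(\Delta_x+\Delta_y)=\frac14\Delta_z+\Delta_{z'}$. The contribution of $\Delta_{z'}$ cancels that of $\partial_\tau k_{t-\tau}$. After one integration by parts in $z$,
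\[
J_t'(\tau)=-\tfrac12\re\iint k_{t-\tau}(z')\,\nabla\gamma_t(z)\cdot\nabla v_\tau(y)\,\overline{v_\tau(x)}\,dx\,dy .
\]
The first bound in \eqref{wt} implies $\int k_s(z')\psi_\tau(z)\,dy=\ee^{s\Delta/4}\psi_\tau(x)\le\ee^{3s/16}\psi_\tau(x)$. So the second bound and the Cauchy--Schwarz inequality give
\[
|J_t'(\tau)|\le\tfrac12\mu(t)\,(t/\tau)^{\frac14}\,\ee^{3(t-\tau)/16}\sqrt{N_0(\tau)N_1(\tau)} .
\]
We integrate in $\tau$, using \eqref{heat}, the Cauchy--Schwarz inequality and $\int_0^t(t/\tau)^{1/2}d\tau=2t$:
\[
|J_t(t)-J_t(0)|\le\tfrac12\mu(t)\sqrt{2t}\;\ee^{3t/8}B\le\tfrac{\sqrt2}8\,B\,\ee^{-2t/5}\max(t^{-1/2},1).
\]
Finally $\int_0^\infty\ee^{-2t/5}\max(t^{-1/2},1)\,dt\le\frac52+\int_0^1(t^{-1/2}-1)\,dt<4$. We conclude that $\Gamma(1+\kappa)(E_{-1/m}v,v)\ge(1-2^{-1/2})B>0$.
\end{proof}

\end{document}
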